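# Inductive Drag between Superconducting and Normal-Metal Films: The Transfer Ratio and a Sharp Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** I derive the d.c. voltage that moving vortices induce in an insulated normal film. It vanishes unless their field modulates the resistivity of that film. For free Pearl vortices, the ratio of trans-resistivity to flux-flow resistivity, previously estimated as $l_v/2\Lambda$, is $-s(e^2\rho_n/48\hbar)(L_\phi/\Lambda)^3$. Here $s=1$ for weak localization and $s=-1/2$ for antilocalization. For arbitrary vortex interactions, pinning and drive, the trans-resistivity obeys a sharp semicircle bound. With generous material parameters, this bound lies two orders of magnitude below the "cross-talk" signal seen in Al/Sb trilayers.

---

Giordano and Monnier [1] found that a current in one film of an Al/insulator/Sb trilayer produces a voltage in the other, but only within the superconducting transition of the Al. With the current in the superconductor S (case A), the voltage on the normal film N was nonlinear and negative. With the current in N (case B), the voltage on S was linear and positive. A related signal was reported in Ref. [2]. Coulomb drag is too weak to explain these data, even with superconducting fluctuations included [3].

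Shimshoni [4] attributed the effect to the flux carried by vortices, and obtained the trans-resistivity

$$
\rho_{ns}=f\rho_s ,\qquad f\sim l_v/2\Lambda . \tag{1}
$$

Here $\rho_s$ is the resistivity of S, $l_v$ is the vortex spacing and $\Lambda$ is the Pearl length. The value of $f$ came from an area estimate. Reviews continue to list this proposal [5], and recent work describes the mechanism as unresolved [6].

In this paper I replace that estimate by a derivation. For free vortices the form of Eq. (1) survives, but $f$ is of third order in $1/\Lambda$, is independent of $l_v$, and can have either sign. I also bound the drag for interacting vortices at any drive.

Several ingredients have precedents. Flux coupling of two superconductors is Giaever's transformer [7]. Kruithof, van Son and Klapwijk [8] observed a flux-flow voltage in a two-dimensional electron gas, tied to its magnetoresistance. Zou, Refael and Yoon [9] found a drag between two vortex liquids proportional to the product of their magnetoresistance slopes. Eddy-current friction on vortices [10] and weak localization in static inhomogeneous fields [11] have both been calculated. Bounding a current by the dissipation is a method of stochastic thermodynamics [12]. To my knowledge, the bounds (13), (14) and (18) and the transfer ratio (23) are new.

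I first show why an Ohmic film gives no drag. I then derive a general transfer law, bound it, evaluate it for Pearl vortices, and compare with the experiment.

**Absence of Ohmic Drag**: Let N be on open circuit, with a linear response that does not depend on time. The magnetic field is bounded, so by Faraday's law the time-averaged electric field is a gradient. The time-averaged current has no divergence and does not leave the film. The integral of their product therefore vanishes. Since they are related by a dissipative d.c. conductivity, both are zero, whatever the vortices do.

This elementary fact locates the difficulty with Eq. (1). Faraday's law fixes only the curl of the field in N. The uniform component, which is the one measured, is fixed by the open-circuit condition. A d.c. voltage requires that the vortices also change the response of N.

**The Transfer Law**: I treat the films as sheets a distance $a$ apart, periodic with area $\Omega$, at a common temperature $T$. Units are SI, with $\phi_0=\pi\hbar/e$, and currents and resistivities are sheet quantities. Angular brackets denote a spatial average, $\|g\|_p=\langle|g|^p\rangle^{1/p}$, and an overbar denotes the steady-state average. The imposed mean currents are $\mathbf j_s,\mathbf j_n$, and the d.c. fields are $\mathbf E_s,\mathbf E_n$.

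The state of S is given by overdamped classical coordinates $X$. These may be vortex positions, or the order parameter on a grid, which allows for pair creation. Their free energy per unit area, $U(X)$, contains all interactions and pinning. Their friction matrix $\Gamma(X)$ has a uniformly positive symmetric part. By the Josephson relation, a velocity $V$ of the coordinates produces a uniform electric field $hV$ in S, with $h$ a constant matrix.

In the plane of N, the perpendicular field is a constant $B_0$ plus a part $B(\mathbf r;X)$ of zero mean, with transverse vector potential $\mathbf A(\mathbf r;X)$. The motion of S induces there the field

$$
\boldsymbol{\mathcal E}=-V\cdot\partial_X\mathbf A .
$$

The resistivity tensor $\hat\rho(\mathbf r;X)$ of N has diagonal part $\rho\ge\rho_{\min}>0$ and Hall part $\rho_H$. It may be any smooth bounded function of $X$, for example a nonlocal functional of $B$.

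Write the current in N as $\mathbf j_n+\mathbf i$. Let $P$ project on divergence-free fields of zero mean, so that $P\mathbf i=\mathbf i$. I keep a finite number $M$ of Fourier modes; the resulting bounds do not depend on $M$. To treat thermal noise unambiguously, I give N a small inductance $L_K$, which is sent to zero below. With $\mathbf p=L_K\mathbf i+\mathbf A$, the Drude equation is

$$
\dot{\mathbf p}=-P\hat\rho\,(\mathbf j_n+\mathbf i)+\text{Johnson noise}. \tag{2}
$$

Let $W(X,\mathbf p)$ be the probability density, and put

$$
\theta=k_BT/\Omega,\qquad \mu=U+\frac{\langle|\mathbf p-\mathbf A|^2\rangle}{2L_K}+\theta\ln W .
$$

The Fokker–Planck equation is $\partial_tW=-\partial_X\cdot(WV)-\partial_{\mathbf p}\cdot(W\boldsymbol\Pi)$, with mean velocities

$$
V=\Gamma^{-1}(h^T\mathbf j_s-\partial_X\mu),\qquad
\boldsymbol\Pi=-P\hat\rho\,(\mathbf j_n+\mathbf u). \tag{3}
$$

Here $\mathbf u=\partial_{\mathbf p}\mu=\mathbf i+\theta\,\partial_{\mathbf p}\ln W$. From now on $V$ denotes this mean velocity, and $\boldsymbol{\mathcal E}$ the field it induces. Any function of $X$ times $\partial_{\mathbf p}\ln W$ averages to zero, so

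$$
\mathbf E_s=\overline{hV},\qquad \mathbf E_n=\overline{\langle\hat\rho\,(\mathbf j_n+\mathbf u)\rangle}. \tag{4}
$$

In a steady state, the quantity $V\cdot\partial_X\Phi+\langle\boldsymbol\Pi\cdot\partial_{\mathbf p}\Phi\rangle$ averages to zero for every function $\Phi$. The choice $\Phi=\mu$ gives the power balance

$$
\overline{V\cdot\Gamma V}+\overline{\langle\mathbf u\cdot\hat\rho\,(\mathbf j_n+\mathbf u)\rangle}=\mathbf E_s\cdot\mathbf j_s . \tag{5}
$$

The choice $\Phi=\langle\mathbf w\cdot(\mathbf p-\mathbf A)\rangle$, for any field $\mathbf w(X)=P\mathbf w(X)$ with bounded derivatives, gives

$$
\overline{\langle\mathbf w\cdot\hat\rho\,(\mathbf j_n+\mathbf u)\rangle}
=\overline{\langle\mathbf w\cdot\boldsymbol{\mathcal E}\rangle}
+\overline{\langle(V\cdot\partial_X\mathbf w)\cdot L_K\mathbf i\rangle}. \tag{6}
$$

The last term vanishes as $L_K\to0$. Indeed, Eq. (5) bounds the mean squares of $V$ and $\mathbf u$ uniformly in $L_K$. Integration by parts gives $\overline{\langle\mathbf i\cdot\mathbf u\rangle}=\overline{\langle i^2\rangle}-M\theta/L_K$. Hence $\overline{\langle i^2\rangle}\le\overline{\langle u^2\rangle}+2M\theta/L_K$, and the mean square of $L_K\mathbf i$ is $O(L_K)$.

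Now freeze $X$. For a constant vector $\mathbf n$, define $\mathbf w_{\mathbf n}$ and $\tilde{\mathbf w}_{\mathbf n}$ in the range of $P$ by

$$
P\hat\rho\,(\mathbf n+\mathbf w_{\mathbf n})=0,\qquad P\hat\rho^{T}(\mathbf n+\tilde{\mathbf w}_{\mathbf n})=0 . \tag{7}
$$

Thus $\mathbf w_{\mathbf n}$ is the static distortion of a current $\mathbf n$ flowing through N. Use Eq. (6) with $\mathbf w=\tilde{\mathbf w}_{\mathbf n}$, combine it with Eq. (4), and note that $\langle(\mathbf n+\tilde{\mathbf w}_{\mathbf n})\cdot\hat\rho\,\mathbf u\rangle=0$. The result is the transfer law

$$
\mathbf n\cdot\mathbf E_n=\overline{\langle(\mathbf n+\tilde{\mathbf w}_{\mathbf n})\cdot\hat\rho\,\mathbf j_n\rangle}
-\overline{\langle\tilde{\mathbf w}_{\mathbf n}\cdot\boldsymbol{\mathcal E}\rangle}. \tag{8}
$$

The first term is the static resistance of N, and the second is the drag. No expansion in the drive or the coupling has been made.

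For case B, write $\mathbf u=\mathbf w_{\mathbf j_n}+\mathbf u'$. The second term of Eq. (5) becomes the average of $\langle\mathbf w_{\mathbf j_n}\cdot\hat\rho(\mathbf j_n+\mathbf u)\rangle+\langle\mathbf u'\cdot\hat\rho\,\mathbf u'\rangle$. The last piece is non-negative, so Eq. (6) yields

$$
\overline{V\cdot\Gamma V}\le\mathbf E_s\cdot\mathbf j_s-\overline{\langle\mathbf w_{\mathbf j_n}\cdot\boldsymbol{\mathcal E}\rangle}. \tag{9}
$$

Finally, suppose that $\rho_H=0$ and $\rho=\rho_n+\delta\rho$, with $\rho_n$ uniform and $\delta\rho$ small. Then $\tilde{\mathbf w}_{\mathbf n}=-P(\mathbf n\,\delta\rho)/\rho_n$ to first order, and in case A

$$
\mathbf E_n=\overline{\langle\delta\rho\,\boldsymbol{\mathcal E}\rangle}/\rho_n . \tag{10}
$$

**A Bound for Arbitrary Vortex States**: I need one property of S: it dissipates at least as much as a normal sheet of resistivity $\rho_q$ would in the same fields,

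$$
\rho_q\,V\cdot\Gamma V\ge|hV|^2+\langle|\boldsymbol{\mathcal E}|^2\rangle . \tag{11}
$$

In time-dependent Ginzburg–Landau theory this holds with $\rho_q$ equal to the normal-state resistivity. There the dissipation is the Joule heat of the normal electrons plus a non-negative relaxation term. The uniform, transverse and longitudinal fields contribute separately to that heat. Each transverse Fourier component is also weaker in N than in S, by $e^{-qa}$. In any other model, Eq. (11) defines $\rho_q$.

The strength of the modulation in N is measured by

$$
\gamma^2=\overline{\langle(\rho-\rho_0)^2+(\rho_H-\rho_{H0})^2\rangle}\,/\rho_{\min}^2 , \tag{12}
$$

where $\rho_0$ and $\rho_{H0}$ are the components of any uniform tensor $\hat\rho_0$. By Eq. (7),

$$
\rho_{\min}\langle w_{\mathbf n}^2\rangle\le\langle\mathbf w_{\mathbf n}\cdot\hat\rho\,\mathbf w_{\mathbf n}\rangle=-\langle\mathbf w_{\mathbf n}\cdot(\hat\rho-\hat\rho_0)\mathbf n\rangle .
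$$

The Cauchy–Schwarz inequality then gives $\overline{\langle w_{\mathbf n}^2\rangle}\le\gamma^2|\mathbf n|^2$. The same holds for $\tilde{\mathbf w}_{\mathbf n}$.

Put $x^2=\overline{\langle|\boldsymbol{\mathcal E}|^2\rangle}$. In case A, Eq. (8) gives $E_n\le\gamma x$, while Eqs. (9) and (11) give $E_s^2+x^2\le\rho_q\mathbf E_s\cdot\mathbf j_s$. Define $\rho_s=\mathbf E_s\cdot\mathbf j_s/j_s^2$ at the actual drive, so that $E_s\ge\rho_sj_s$. Eliminating $x$,

$$
\boxed{\;\frac{E_n}{j_s}\le\gamma\sqrt{\rho_s(\rho_q-\rho_s)}\le\tfrac12\gamma\rho_q\;}\qquad\text{(case A)}. \tag{13}
$$

In case B, the same two equations give $E_s^2+x^2\le\rho_q\gamma j_nx$. Maximizing over $x$,

$$
\boxed{\;\frac{E_s}{j_n}\le\tfrac12\gamma\rho_q\;}\qquad\text{(case B)}. \tag{14}
$$

Neither bound assumes linear response. As a function of $\rho_s$, the bound on $E_n/\gamma j_s$ is a semicircle, which closes at both ends of the transition.

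The constants cannot be improved within this model. Take a flux pattern that slides rigidly, with one coordinate $X$ and $U=0$:

$$
\mathbf A=\hat{\mathbf x}A_1\sin q(y-X),\qquad \rho=\rho_n[1+\epsilon\cos q(y-X)].
$$

Let $hV$ point along $\hat{\mathbf x}$, and let $\rho_q\Gamma=h^2+q^2A_1^2/2$, so that Eq. (11) is an equality. In the limit $\epsilon\to0$, $\rho_n\to\infty$, one has $\gamma=\epsilon/\sqrt2$, and

$$
\rho_s=\frac{h^2}{\Gamma},\qquad |\rho_{ns}|=|\rho_{sn}|=\frac{\epsilon\,qA_1h}{2\Gamma}=\gamma\sqrt{\rho_s(\rho_q-\rho_s)} .
$$

Varying $h/qA_1$ traces out the whole semicircle, whose top saturates Eq. (14).

**Interference in the Normal Film**: The weak-field magnetoresistance of a cold diffusive film comes from quantum interference. To leading order in $e^2\rho_n/\hbar$, the standard result [11,13] for the local, disorder-averaged resistivity is

$$
\frac{\delta\rho(\mathbf r)}{\rho_n}=-s\,\frac{2e^2\rho_n}{\pi\hbar}\,\Delta_B(\mathbf r),\qquad
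\Delta_B(\mathbf r)=\lim_{\mathbf r'\to\mathbf r}\,[H_0^{-1}-H_B^{-1}](\mathbf r,\mathbf r') . \tag{15}
$$

Here $H_B=(-i\nabla-2\pi\mathbf A/\phi_0)^2+L_\phi^{-2}$, and $L_\phi$ is the dephasing length. The coefficient is $s=1$ without spin-orbit scattering and $s=-1/2$ when that scattering is strong. I assume that the vortices move much less than $L_\phi$ in a dephasing time, so that Eq. (15) applies at each instant.

To use Eq. (12), I need to control $\Delta_B$ in an arbitrary field. By the Feynman–Kac formula,

$$
\Delta_B(\mathbf x)=\int_0^\infty\frac{dt}{4\pi t}\,e^{-t/L_\phi^2}\;\mathrm E\,[1-\cos\Theta_B].
$$

The expectation is over Brownian loops through $\mathbf x$, and the magnetic phase $\Theta_B$ is linear in $B$. Define $Q_B$ by replacing $1-\cos\Theta_B$ with $\Theta_B^2/2$. Since $|\cos\Theta-\cos\Theta'|\le\frac12|\Theta-\Theta'|\,|\Theta+\Theta'|$,

$$
|\Delta_B-\Delta_{B'}|\le(Q_{B-B'}\,Q_{B+B'})^{1/2}. \tag{16}
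$$

Next, for real functions $\chi$ and $v$, positivity of $H_B$ gives $(\chi,H_B^{-1}\chi)\ge2(\chi,v)-(v,H_Bv)$. Choose $v=H_0^{-1}\chi$ and shrink $\chi$ to a point source at $\mathbf x$. Then $v$ becomes $g=K_0(r/L_\phi)/2\pi$, with $r$ measured from $\mathbf x$. This gives $\Delta_B(\mathbf x)\le(2\pi/\phi_0)^2\int g^2A^2d^2r$.

Take the radial gauge centered on $\mathbf x$, apply the inequality to $\epsilon B$, divide by $\epsilon^2$ and let $\epsilon\to0$. Fatou's lemma yields

$$
Q_B(\mathbf x)\le\Big(\frac{2\pi}{\phi_0}\Big)^2\int d^2r\,r^2g^2\Big[\int_0^1\lambda B(\mathbf x+\lambda\mathbf r)\,d\lambda\Big]^2 . \tag{17}
$$

Now $\int r^2g^2d^2r=L_\phi^4/6\pi$, so Minkowski's inequality gives $\|Q_B\|_2\le(\pi/6)(L_\phi^2\|B\|_4/\phi_0)^2$. Apply Eq. (16) to the fields $B_0+B$ and $B_0$. If $\|B\|_4\le B_m$ in every configuration, the interference contribution to $\gamma$ obeys

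$$
\gamma_{\rm int}\le|s|\,\frac{e^2\rho_n}{3\hbar}\,\frac{L_\phi^4}{\phi_0^2}\,B_m(B_m+2|B_0|). \tag{18}
$$

At $B_0=0$, the right side is the usual quadratic magnetoresistance in a uniform field $B_m$. No inhomogeneous field with the same fourth moment produces more.

**Transfer Ratio of Free Vortices**: Consider one vortex with field profile $b(r)$ and velocity $\mathbf V$, at $B_0=0$. It gives $\mathbf E_s=\phi_0\hat{\mathbf z}\times\mathbf V/\Omega$ and $\boldsymbol{\mathcal E}=P(b\,\hat{\mathbf z}\times\mathbf V)$. Both $b$ and $\delta\rho$ are radial, so the angular average replaces $P$ by $1/2$ in Eq. (10). Hence $\mathbf E_n=f\mathbf E_s$, with

$$
f=\frac1{2\phi_0}\int d^2r\;b(r)\,\frac{\delta\rho(r)}{\rho_n}. \tag{19}
$$

An antivortex has the same $f$. The Hall part of $\hat\rho$ adds, at first order, a field along $\mathbf V$ that does not depend on the sign of the vortex. It cancels in a neutral gas whose two species drift oppositely, and I omit it here.

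A Pearl vortex [14] has $b(q)=\phi_0e^{-qa}/(1+q\Lambda)$, or

$$
b(r)=\frac{\phi_0}{2\pi\Lambda}\int_a^\infty\frac{z\,e^{-(z-a)/\Lambda}\,dz}{(r^2+z^2)^{3/2}}\le\frac{\phi_0}{2\pi\Lambda r}. \tag{20}
$$

I take $a\ll L_\phi\ll\Lambda$, measure lengths in units of $L_\phi$, and put $\alpha=L_\phi/\Lambda$. For any field bounded as in Eq. (20), Eq. (17) gives $Q_b\le\text{const}\cdot\alpha^2/(1+r^2)$. By Eq. (16) and dominated convergence, $b$ may therefore be replaced by $\phi_0/2\pi\Lambda r$ in Eq. (19). The relative error vanishes with $a/L_\phi$ and $\alpha$.

In this $1/r$ field the azimuthal vector potential is constant, and

$$
H_b=-\nabla^2+k^2-\frac{2\alpha\,l_z}{r},\qquad k^2=1+\alpha^2,
$$

where $l_z$ is the angular momentum. This is a two-dimensional Coulomb problem, which the Levi-Civita map turns into an oscillator [15]. Put $x+iy=(\eta_1+i\eta_2)^2$. Then

$$
rH_b=-\tfrac14\nabla_\eta^2+k^2\eta^2-\alpha\,l_\eta ,\qquad
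r\,\delta(\mathbf r-\mathbf r')=\tfrac14\sum_\pm\delta(\boldsymbol\eta\mp\boldsymbol\eta').
$$

The oscillator has the heat kernel

$$
\frac{k}{\pi\sinh k\tau}\exp\Big\{-\frac{k\,[(\eta^2+\eta'^2)\cosh k\tau-2\boldsymbol\eta\cdot\boldsymbol\eta']}{\sinh k\tau}\Big\}.
$$

The commuting term $\alpha l_\eta$ rotates $\boldsymbol\eta'$ through the imaginary angle $i\alpha\tau$. At coincident points this replaces $\boldsymbol\eta\cdot\boldsymbol\eta'$ by $r\cosh\alpha\tau$. Summing over $\pm\boldsymbol\eta'$, I obtain $\Delta_b=\int_0^\infty(\mathcal K_0-\mathcal K_\alpha)\,d\tau$, where

$$
\mathcal K_\alpha=\frac{k\,e^{-2kr\coth k\tau}}{2\pi\sinh k\tau}\cosh\Big(\frac{2kr\cosh\alpha\tau}{\sinh k\tau}\Big). \tag{21}
$$

The short-time singularities cancel in the difference, which is absolutely integrable in $r$ and $\tau$. As a check, Eq. (21) gives $\Delta_b\to\alpha^2/24\pi r^2$ at large $r$. This is the uniform-field result at the local value of $b$.

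Doing the radial integral first,

$$
I\equiv\int\frac{d^2r}{r}\Delta_b=\frac12\int_0^\infty d\tau\Big[\frac{\cosh\tau}{\sinh^2\tau}-\frac{\cosh k\tau}{\sinh^2k\tau-\sinh^2\alpha\tau}\Big]. \tag{22}
$$

To order $\alpha^2$, the bracket equals $\alpha^2[\tau/(3\sinh\tau)-Y'(\tau)]$, where

$$
Y=\frac{\tau\cosh\tau}{6\sinh^2\tau}+\frac1{6\sinh\tau}-\frac{\tau^2}{3\sinh^3\tau}
$$

vanishes at $0$ and at $\infty$. Since $\int_0^\infty\tau\,d\tau/\sinh\tau=\pi^2/4$, it follows that $I=\pi^2\alpha^2/24+O(\alpha^4)$. Equations (15) and (19) give $f=-s(e^2\rho_n/2\pi^2\hbar)\,\alpha I$, and so

$$
\boxed{\;f=-s\,\frac{e^2\rho_n}{48\,\hbar}\Big(\frac{L_\phi}{\Lambda}\Big)^3\;} \tag{23}
$$

At this order the result is not limited to low density. Since $\delta\rho$ is quadratic in $B$, Eq. (10) is a sum over triples of vortices. Take a neutral gas of independently and uniformly distributed vortices, whose drift velocities depend only on their sign. A term averages to zero if some vortex appears in it only once, because $B$ and $\boldsymbol{\mathcal E}$ have zero mean. Only the one-vortex terms remain, and Eq. (23) holds for any $l_v$.

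The same calculation settles case B for dilute vortices, with arbitrary pinning. The force exerted by N is $\langle\mathbf i\cdot\partial_X\mathbf A\rangle$. For one vortex, the eddy and noise parts of $\mathbf i$ only add a constant friction and its noise. The remaining part, $\mathbf w_{\mathbf j_n}$, does work at the rate $-\langle\mathbf w_{\mathbf j_n}\cdot\boldsymbol{\mathcal E}\rangle=f\,\mathbf j_n\cdot hV$. Thus $\mathbf j_n$ acts exactly as an extra current $f\mathbf j_n$ in S. In terms of the nonlinear resistivity $\rho_s(j)=E_s/j$,

$$
\rho_{ns}(j)=f\rho_s(j),\qquad \rho_{sn}(j)=f\rho_s(fj). \tag{24}
$$

This confirms the non-reciprocity argument of Ref. [4]. It also shows that both signals have the sign of $f$, since $\rho_s\ge0$. Independent vortices cannot give the opposite signs observed in cases A and B.

**Comparison with Experiment**: The vortices in the experiment are dense and interacting, so I use Eq. (14). The field can be bounded without knowing their arrangement. Suppose that the sheet supercurrent $\mathbf J$ nowhere exceeds $j_m$. The Biot–Savart law, $B_{\mathbf q}=\frac{i}{2}\mu_0e^{-qa}(\hat{\mathbf q}\times\mathbf J_{\mathbf q})_z$, then gives

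$$
\|B\|_2\le\tfrac12\mu_0j_m,\qquad \|B\|_4\le2\mu_0j_m . \tag{25}
$$

The first inequality follows from Parseval's theorem. The second follows from M. Riesz's argument for the Hilbert transform. Write $\hat{\mathbf q}=\frac14\int_0^{2\pi}\mathbf m\,\mathrm{sgn}(\mathbf q\cdot\mathbf m)\,d\vartheta$, with $\mathbf m$ the unit vector at angle $\vartheta$. Then $B$ is a superposition of directional Hilbert transforms $v$ of the functions $u=(\mathbf m\times\mathbf J)_z$, smoothed by a positive kernel of unit weight.

For almost every $\mathbf m$, the nonzero wave vectors of $u+iv$ lie in an open half-plane. Hence $\langle(u+iv)^4\rangle=\langle u\rangle^4\le\langle u^4\rangle$. This implies $\langle v^4\rangle\le6\langle u^2v^2\rangle$, so $\|v\|_4\le\sqrt6\,j_m$. Therefore $\|B\|_4\le(\pi\sqrt6/4)\mu_0j_m$, which proves Eq. (25).

For $j_m$ I take the Ginzburg–Landau depairing current, $\mu_0j_m=2\phi_0/(3\sqrt3\,\pi\Lambda\xi)$, where $\xi$ is the coherence length. Reference [4] gives $\Lambda(0)\approx25\,\mu$m, $\xi(0)\approx0.13\,\mu$m, a mean-field transition at $1.86$ K and a peak at $1.81$ K. At the peak, $\Lambda\approx0.93$ mm and $\xi\approx0.77\,\mu$m, so $\mu_0j_m\approx3.5\times10^{-7}$ T.

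For the Sb film I assume deliberately large values: $\rho_n=1\,\mathrm{k}\Omega$, $L_\phi=1\,\mu$m, $|s|=1$, and a Hall mobility $\mu_H=0.1\,\mathrm{m^2/V\,s}$. At $B_0=0$, Eq. (18) gives $\gamma_{\rm int}\lesssim1\times10^{-8}$. The Hall contribution is $\mu_H\|B\|_2\lesssim1.8\times10^{-8}$, and the classical magnetoresistance is negligible. Thus $\gamma\lesssim2\times10^{-8}$. Neglecting edge effects, Eq. (14) becomes

$$
|R_{sn}|\lesssim10^{-8}R_q ,
$$

where $R_q$ is the normal-state resistance of the Al strip.

The measured signal, as described in Ref. [4], is about 80 nV at $7\,\mu$A, or $R_{sn}\approx10^{-2}\,\Omega$. This would require $R_q\gtrsim1\,\mathrm M\Omega$, whereas the strip has a resistance of $400\,\Omega$ at the peak. If $R_q$ is ten times that value, the bound is more than 200 times below the signal. An unshielded field of $50\,\mu$T would raise it to about $3\times10^{-3}\,\Omega$, still below the signal. For free vortices, Eq. (23) gives $|f|<10^{-11}$, compared with the measured $3\times10^{-5}$.

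With these parameters, inductive coupling cannot account for the cross-talk, however the vortices interact. I have not identified what does. Electrostatic coupling, temperature gradients, external noise and mesoscopic fluctuations in N all lie outside the model.

The inductive effect itself should be sought where $\Lambda$ is short. For $\Lambda=1\,\mu$m, $L_\phi=0.3\,\mu$m and $\rho_n=100\,\Omega$, Eq. (23) gives $|f|$ of order $10^{-5}$. Near the mean-field transition at $T_{MF}$, $f$ should vanish as $(T_{MF}-T)^3$. Its sign should reverse when a weakly localizing film is replaced by an antilocalizing one.
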